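\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cR}{\mathcal R}

\title{A sharp persistence criterion for two species chemotaxis models on bounded heterogeneous environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study a parabolic-parabolic-elliptic chemotaxis system for two competing species with time and space dependent coefficients. Issa and Shen proved persistence for this system when the chemotactic sensitivities are small compared with the logistic damping. We replace their conditions by a sharp one. We attach an invasion exponent to each species. If the exponent is positive, the species persists pointwise along all bounded solutions. If it is negative, the species does not persist. Neither statement restricts the sensitivities or the dimension, and in dimensions one and two all solutions are bounded. We then give explicit lower bounds for the exponents, one of them with an optimal constant, and construct coexistence states. Finally, we show that chemotaxis can both create and destroy persistence, and that the classical weak competition condition is not sufficient even under the smallness assumptions of Issa and Shen.

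\section{Introduction and the statements of the main results}

Since the work of Keller and Segel \cite{KS}, the movement of organisms along the gradient of a chemical signal has been modelled by drift terms in reaction-diffusion equations. When two competitors follow the same signal, a basic question is whether both survive. We consider this question for
\begin{equation}\label{sys}
\begin{cases}
u_t=d_1\Delta u-\chi_1\nabla\cdot(u\nabla w)+u\big(a_0(t,x)-a_1(t,x)u-a_2(t,x)v\big),&x\in\Omega,\\
v_t=d_2\Delta v-\chi_2\nabla\cdot(v\nabla w)+v\big(b_0(t,x)-b_1(t,x)u-b_2(t,x)v\big),&x\in\Omega,\\
0=d_3\Delta w+ku+lv-\lambda w,&x\in\Omega,\\
\p_\nu u=\p_\nu v=\p_\nu w=0,&x\in\p\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\RR^n$ is a bounded smooth domain, $d_i,\lambda>0$, and $\chi_i,k,l\ge0$. We write $f_{\inf}$ and $f_{\sup}$ for the infimum and supremum of $f$ over $\RR\times\bar\Omega$. Throughout, $a_i,b_i$ are nonnegative, bounded and smooth on $\RR\times\bar\Omega$, and $a_{0,\inf},a_{1,\inf},b_{0,\inf},b_{2,\inf}>0$. The data $u_0,v_0\in C(\bar\Omega)$ at time $t_0$ are nonnegative. All equations on $\Omega$ carry Neumann boundary conditions.

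We say that {\it the species $u$ persists} if there is $\eta>0$ with the following property: for all $u_0,v_0>0$ there is $\tau(u_0,v_0)$ such that $u(x,t)\ge\eta$ whenever $x\in\bar\Omega$, $t_0\in\RR$ and $t\ge t_0+\tau(u_0,v_0)$. As in \cite{IS}, {\it persistence occurs} if both species persist, and a {\it coexistence state} is a solution defined for all $t\in\RR$ with $\inf u>0$ and $\inf v>0$.

Without chemotaxis, persistence follows from the weak competition condition
\begin{equation}\label{weak}
a_{0,\inf}>a_{2,\sup}K_2,\quad b_{0,\inf}>b_{1,\sup}K_1,
\qquad\text{where}\quad K_1=\frac{a_{0,\sup}}{a_{1,\inf}},\quad K_2=\frac{b_{0,\sup}}{b_{2,\inf}}
\end{equation}
(see \cite{HS}). More generally, it follows from the instability of the semitrivial solutions (see \cite{HS,MSZ}). With chemotaxis and constant coefficients, convergence to the constant coexistence state is proved for weak chemotaxis in \cite{TW12,BLM,Miz}.

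The closest work to ours is that of Issa and Shen \cite{IS}. They assume
\begin{equation}\label{small}
a_{1,\inf}>\frac{k\chi_1}{d_3},\qquad b_{2,\inf}>\frac{l\chi_2}{d_3},
\end{equation}
and put
\[
\bar A_1=\frac{a_{0,\sup}}{a_{1,\inf}-k\chi_1/d_3},\qquad
\bar A_2=\frac{b_{0,\sup}}{b_{2,\inf}-l\chi_2/d_3}.
\]
Their hypotheses, with their labels, are as follows.
\begin{itemize}
\item[(H1)] \eqref{small} holds, $a_{2,\inf}\ge l\chi_1/d_3$, and $b_{1,\inf}\ge k\chi_2/d_3$.
\item[(H2)] \eqref{small} holds and $(a_{1,\inf}-k\chi_1/d_3)(b_{2,\inf}-l\chi_2/d_3)>kl\chi_1\chi_2/d_3^2$.
\item[(H4)] (H1) holds, $a_{0,\inf}>a_{2,\sup}\bar A_2$, and $b_{0,\inf}>b_{1,\sup}\bar A_1$.
\item[(H5)] (H2) holds, $a_{0,\inf}>\max\{a_{2,\sup},l\chi_1/d_3\}\bar B_2$, and $b_{0,\inf}>\max\{b_{1,\sup},k\chi_2/d_3\}\bar B_1$, for certain explicit constants $\bar B_i\ge\bar A_i$.
\end{itemize}
They prove persistence and the existence of coexistence states under (H4) or (H5), and they ask whether chemotaxis favors persistence or extinction. Their sequel \cite{IS2} treats uniqueness and stability under further assumptions. Persistence results for other chemotaxis models concern a single species \cite{TaoW,CRS}, the sum of two species \cite{KuS}, or mutually repelling species \cite{LY}. To our knowledge, (H4) and (H5) have remained the best general conditions for \eqref{sys}.

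Our first result provides the uniform bounds that we need. Let $\theta=(n-2)_+/n$.

\medskip
\noindent{\bf (H0)} {\it $a_{1,\inf}>\theta k\chi_1/d_3$, $b_{2,\inf}>\theta l\chi_2/d_3$, and}
\[
\Big(a_{1,\inf}-\frac{\theta k\chi_1}{d_3}\Big)\Big(b_{2,\inf}-\frac{\theta l\chi_2}{d_3}\Big)
>\Big(\frac{\theta l\chi_1}{d_3}-a_{2,\inf}\Big)_+\Big(\frac{\theta k\chi_2}{d_3}-b_{1,\inf}\Big)_+ .
\]
This condition always holds when $n\le2$. It follows from (H1), from (H2), and from the third boundedness condition (H3) of \cite{IS}.

\begin{theorem}[Global existence]\label{T-global}
Assume (H0). Then all solutions of \eqref{sys} are global. There is $M_0>0$ such that for each $R>0$ there are $C_R,T_R>0$ with the following property: if $t_0\in\RR$ and $u_0,v_0\le R$, then $u,v\le C_R$ for $t\ge t_0$, and $u,v\le M_0$ for $t\ge t_0+T_R$.
\end{theorem}

We now define the invasion exponents. In the absence of $u$, the second species solves
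\begin{equation}\label{res}
V_t=d_2\Delta V-\chi_2\nabla\cdot(V\nabla W)+V(b_0-b_2V),\qquad 0=d_3\Delta W+lV-\lambda W.
\end{equation}
The linearization of the equation for $u$ at $(0,V,W)$ is
\begin{equation}\label{lin}
\phi_t=d_1\Delta\phi-\chi_1\nabla\cdot(\phi\nabla W)+(a_0-a_2V)\phi.
\end{equation}
Let $\mathcal S(M,T)$ be the set of pairs $(s,V)$ such that $s\in\RR$ and $V$ solves \eqref{res} on $[s,s+T]$ with $0\le V\le M$. For such a pair, let $\phi$ solve \eqref{lin} with $\phi(\cdot,s)=1$. Put
\begin{equation}\label{sigma}
\sigma_1(M)=\liminf_{T\to\infty}\ \inf_{(s,V)\in\mathcal S(M,T)}\frac1T\ln\int_\Omega\phi(x,s+T)\,dx,
\qquad \sigma_1=\inf_{M>0}\sigma_1(M).
\end{equation}
Define $\sigma_2$ by exchanging the two species. Each statement below about $u$ and $\sigma_1$ has a counterpart for $v$ and $\sigma_2$.

\begin{theorem}[Persistence]\label{T-pers}
\begin{itemize}
\item[(1)] Assume $\sigma_1>0$. For each $M>0$ there are $\eta,c,\gamma>0$ such that every solution with $u,v\le M$ on $[t_0,\infty)$ satisfies
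\begin{equation}\label{lower}
u(x,t)\ge\min\Big\{\eta,\ c\,e^{\gamma(t-t_0)}\int_\Omega u_0\Big\}\qquad\forall\,x\in\bar\Omega,\ t\ge t_0+1.
\end{equation}
\item[(2)] Assume (H0) and $\sigma_1>0$. There is $\eta>0$ such that, for all $R,\delta>0$, there is $\tau(R,\delta)$ for which $\eta\le u\le M_0$ whenever $t\ge t_0+\tau$, $u_0,v_0\le R$ and $\int_\Omega u_0\ge\delta$. In particular, persistence occurs if (H0) holds and $\sigma_1,\sigma_2>0$.
\end{itemize}
\end{theorem}

To estimate the exponents, let
\[
\Gamma_1=\frac{\chi_1^2l^2}{16\,d_1d_3\lambda},\qquad \Gamma_2=\frac{\chi_2^2k^2}{16\,d_2d_3\lambda}.
\]

\begin{theorem}[Explicit conditions]\label{T-expl}
\begin{itemize}
\item[(1)] If $b_{2,\inf}>l\chi_2/d_3$, then for every $\chi_1$ we have $\sigma_1\ge a_{0,\inf}-a_{2,\sup}\bar A_2$.
\item[(2)] For all values of the parameters,
\[
\sigma_1\ge a_{0,\inf}-\max_{0\le m\le K_2}\big\{a_{2,\sup}\,m+\Gamma_1m(K_2-m)\big\}.
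\]
The maximum equals $a_{2,\sup}K_2$ if $\Gamma_1K_2\le a_{2,\sup}$. Hence (H0) and \eqref{weak} imply persistence whenever
\begin{equation}\label{sixteen}
\Gamma_1K_2\le a_{2,\sup}\quad\text{and}\quad\Gamma_2K_1\le b_{1,\sup}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] By part (1), each of (H4) and (H5) implies $\sigma_1,\sigma_2>0$. So Theorem \ref{T-pers} contains the persistence theorem of \cite{IS}. Moreover, (H1) in (H4) can be replaced by \eqref{small} and (H0).
\item[(2)] Part (2) does not need \eqref{small}. For instance, let $n\le2$, $k=0$ and $l>0$. Then \eqref{weak} and $\Gamma_1K_2\le a_{2,\sup}$ give persistence for every $\chi_2$. For constant coefficients and large $\chi_2$, the constant coexistence state is linearly unstable, so this range is out of reach of stabilization theorems.
\end{itemize}
\end{remark}

\begin{theorem}[Coexistence]\label{T-coex}
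Assume (H0) and $\sigma_1,\sigma_2>0$. Then \eqref{sys} has a coexistence state. If the coefficients are $T$-periodic in $t$, it has a $T$-periodic one. If they are independent of $t$, it has a stationary one.
\end{theorem}

The next theorem is the converse of Theorem \ref{T-pers}.

\begin{theorem}[Extinction]\label{T-ext}
Assume that the coefficients are uniformly H\"older continuous and that $\sigma_1<0$. Then there are strictly positive $u_0,v_0\in C(\bar\Omega)$ and $C,\gamma>0$ with the following property. For every $T>0$ there is $t_0\in\RR$ such that the solution with data $(u_0,v_0)$ at $t_0$ exists on $[t_0,t_0+T]$ and
\[
\|u(\cdot,t_0+t)\|_\infty\le Ce^{-\gamma t},\qquad\|v(\cdot,t_0+t)\|_\infty\le C\qquad(0\le t\le T).
\]
In particular, $u$ does not persist. If the coefficients are periodic in $t$ or independent of $t$, one $t_0$ serves for all $T$.
\end{theorem}

\begin{corollary}\label{Cor}
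Assume (H0), and let the coefficients be uniformly H\"older continuous.
\begin{itemize}
\item[(1)] Replace $a_0$ by $a_0-\eps$, where $0\le\eps<a_{0,\inf}$. Then $u$ persists if $\eps<\sigma_1$ and does not persist if $\eps>\sigma_1$. Thus $\sigma_1>0$ if and only if $u$ persists under some additional mortality $\eps\in(0,a_{0,\inf})$.
\item[(2)] Let the coefficients be independent of $t$. Suppose that a steady state $(V^*,W^*)$ of \eqref{res} attracts every bounded solution $V\not\equiv0$ in $C(\bar\Omega)$. Let $\Lambda^*$ be the principal eigenvalue of the right side of \eqref{lin} at $(V^*,W^*)$. Then $\min\{a_{0,\inf},\Lambda^*\}\le\sigma_1\le\Lambda^*$.
\item[(3)] Let the coefficients be constant. Suppose that $\Gamma_1K_2\le a_2$ or $b_2>2l\chi_2/d_3$. Suppose also that $\Gamma_2K_1\le b_1$ or $a_1>2k\chi_1/d_3$. Then persistence occurs if and only if \eqref{weak} holds.
\end{itemize}
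\end{corollary}

One might hope that \eqref{weak}, which does not involve $\chi_1,\chi_2$, implies persistence under (H1) or (H2). The first part of our last theorem disproves this.

\begin{theorem}[Effects of chemotaxis]\label{T-ex}
\begin{itemize}
\item[(1)] For each $\kappa\in(0,1)$ there is a time periodic system \eqref{sys} on a planar annulus which satisfies (H1), (H2), \eqref{weak} and $l\chi_2/d_3\le\kappa b_{2,\inf}$, and in which $u$ does not persist.
\item[(2)] For each $\eps>0$ there is a system with constant coefficients on an interval which satisfies \eqref{weak}, $\Gamma_1K_2\le(1+\eps)a_2$ and $\Gamma_2K_1\le b_1$, and in which $u$ does not persist. Hence the constant $16$ in \eqref{sixteen} is optimal.
\item[(3)] There is a time independent system on an interval, with $\chi_2=0$, in which $u$ does not persist for $\chi_1=0$, while persistence occurs for all large $\chi_1$.
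\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] Theorem \ref{T-ex} answers the question of \cite{IS}: chemotaxis can act in either direction.
\item[(2)] The exponent cannot decide the case $\sigma_1=0$. If $\chi_1=\chi_2=0$ and the coefficients are positive constants with $a_0=a_2K_2$, then $\sigma_1=0$. By comparison with the Lotka-Volterra ODE, $u$ persists when $a_1b_2<a_2b_1$ and dies out when $a_1b_2>a_2b_1$.
\item[(3)] If (H0) fails, Theorem \ref{T-pers} concerns bounded solutions only. We also do not decide whether (H1) and \eqref{weak} imply persistence for {\it constant} coefficients outside the range of Corollary \ref{Cor}(3).
\item[(4)] Criteria in terms of invasion rates come from persistence theory. For ODEs, see Schreiber \cite{Sch}, who also used stable manifolds for the converse, and \cite{HoS}. For parabolic systems without chemotaxis, see \cite{MSZ}. Lemma \ref{L-inverse} is a form of the linear part of Ruelle's stable manifold theory \cite{Ru}. Theorem \ref{T-global} is a weighted version of the $L^p$ argument of \cite{TW07,Miz}. The functional $\int\ln u$ is used for a single species in \cite{TaoW,HZ}, and the constant $16$ appears in the stability threshold of \cite{HZ}. Parts (2) and (3) of Theorem \ref{T-ex} use, respectively, the disadvantage of faster dispersal \cite{DHMP} and concentration by strong advection \cite{CCL}.
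\end{itemize}
\end{remark}

Section 2 contains the proof of Theorem \ref{T-global}, and Section 3 those of Theorems \ref{T-pers} and \ref{T-expl}. Theorem \ref{T-coex} is proved in Section 4, Theorem \ref{T-ext} and Corollary \ref{Cor} in Section 5, and Theorem \ref{T-ex} in Section 6.

\section{Global existence of bounded classical solutions}

We first recall some standard facts. System \eqref{sys} has a unique local classical solution, which continues as long as $u$ and $v$ stay bounded \cite[Lemma 2.1]{IS}. Let $\cR=(\lambda-d_3\Delta)^{-1}$ be the Neumann resolvent. It preserves positivity and maps $L^r$ to $W^{2,r}$ for $1<r<\infty$, and
\[
\|\cR f\|_{C^1}+\|\Delta\cR f\|_\infty\le C\|f\|_\infty .
\]
For bounded $t>0$, $1<r<\infty$ and $r\le q\le\infty$, the Neumann heat semigroup satisfies
\begin{equation}\label{heat}
\|e^{t\Delta}f\|_q\le Ct^{-\frac n2(\frac1r-\frac1q)}\|f\|_r,\qquad
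\|e^{t\Delta}\nabla\cdot F\|_q\le Ct^{-\frac12-\frac n2(\frac1r-\frac1q)}\|F\|_r
\end{equation}
(see \cite[Lemma 1.3]{Win} and \cite[Lemma 3.3]{FIWY}). In particular, $\|e^{t\Delta}\nabla\cdot F\|_\infty\le Ct^{-3/4}\|F\|_\infty$.

Variation of constants and the singular Gronwall inequality \cite[Section 7.1]{Hen} then give {\it Lipschitz dependence}. That is, suppose a solution is bounded by $M$ on $[s,s+T]$. If its data and coefficients are changed by at most $\delta\le\delta_0(M,T)$ in the supremum norm, then the new solution exists on $[s,s+T]$ and differs from the old one by at most $C(M,T)\delta$. Finally, by parabolic $L^p$ estimates, solutions bounded by $M$ satisfy uniform H\"older bounds at any fixed positive distance from the initial time.

\begin{proof}[Proof of Theorem \ref{T-global}]
Choose $p>\max\{1,n/2\}$ such that (H0) remains true with $\theta'=1-1/p$ in place of $\theta$. Put $\alpha_1=a_{1,\inf}-\theta'k\chi_1/d_3$ and $\beta_2=b_{2,\inf}-\theta'l\chi_2/d_3$. Choose positive numbers
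\[
\alpha_2\ge\theta'l\chi_1/d_3-a_{2,\inf},\qquad \beta_1\ge\theta'k\chi_2/d_3-b_{1,\inf}
\]
with $\alpha_2\beta_1<\alpha_1\beta_2$. Fix $\rho\in(\alpha_2/\alpha_1,\beta_2/\beta_1)$ and let $U=u/\rho$. Since
\[
(p-1)\int_\Omega u^{p-1}\nabla u\cdot\nabla w=-\theta'\int_\Omega u^p\Delta w\le\frac{\theta'}{d_3}\int_\Omega u^p(ku+lv),
\]
and similarly for $v$, we have
\[
\frac1p\frac d{dt}\int_\Omega U^p\le\int_\Omega U^p(a_{0,\sup}-\alpha_1\rho U+\alpha_2v),\qquad
\frac1p\frac d{dt}\int_\Omega v^p\le\int_\Omega v^p(b_{0,\sup}-\beta_2v+\beta_1\rho U).
\]
Let $Y=\alpha_2^{-1}\int_\Omega U^p+(\beta_1\rho)^{-1}\int_\Omega v^p$. We have $U^pv+v^pU\le U^{p+1}+v^{p+1}$, $\alpha_1\rho>\alpha_2$ and $\beta_2>\beta_1\rho$. Hence $Y'\le CY-cY^{1+1/p}$ for some $C,c>0$. It follows that $\|u\|_p+\|v\|_p$ is bounded in terms of $R$ for $t\ge t_0$, and independently of the data for $t\ge t_0+1$.

Choose $q>r>\max\{n,p\}$ with $q<\infty$ and $W^{2,p}\subset W^{1,q}$, and let $1/m=1/r-1/q$. Then
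\[
\|u\nabla w\|_r\le\|u\|_p^{p/m}\|u\|_\infty^{1-p/m}\|\nabla w\|_q .
\]
The reaction term for $u$ is at most $a_{0,\sup}^2/(4a_{1,\inf})$. Apply variation of constants on $[t',t]$, where $t'=\max\{t_0,t-1\}$. By \eqref{heat} and Young's inequality,
\[
\|u(t)\|_\infty\le C+\tfrac12\sup_{t'\le s\le t}\|u(s)\|_\infty .
\]
Here $C$ depends only on $R$ for all $t$, and it can be taken equal to a constant $C_1$ independent of the data for $t\ge t_0+2$. The same holds for $v$. This gives global existence and the bound $C_R$. The numbers $S_j=\sup_{t\ge t_0+j}\|u(t)\|_\infty$ satisfy $S_{j+1}\le C_1+S_j/2$ for $j\ge1$. So we may take $M_0=2C_1+1$.
\end{proof}

\section{Persistence}

Along bounded solutions, the equations for $u$, $v$, $V$ and $\phi$ all have the form
\begin{equation}\label{scalar}
\phi_t=d\Delta\phi-\nabla\cdot(\phi B)+f\phi,\qquad B\cdot\nu=0\ \text{on }\p\Omega,\qquad |B|,\ |\nabla\cdot B|,\ |f|\le L.
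\end{equation}

\begin{lemma}\label{L-harnack}
Let $\phi\ge0$ solve \eqref{scalar} on $[s,t]$. Then $\frac d{dt}\int_\Omega\phi=\int_\Omega f\phi$ and
\begin{equation}\label{crude}
e^{-2L(t-s)}\min\phi(\cdot,s)\le\phi(\cdot,t)\le e^{2L(t-s)}\max\phi(\cdot,s).
\end{equation}
There is $H=H(d,L,\Omega)$ such that
\begin{equation}\label{harnack}
\max\phi(\cdot,t)\le H\min\phi(\cdot,t)\qquad\text{if }t\ge s+1.
\end{equation}
On bounded time intervals, $\phi$ depends Lipschitz continuously on $(B,f)$ in the supremum norm.
\end{lemma}

\begin{proof}
Integration gives the identity, and the comparison principle gives \eqref{crude}. The parabolic Harnack inequality up to the boundary, for Neumann problems with bounded lower order coefficients, gives $\max\phi(\cdot,t-\frac12)\le C\min\phi(\cdot,t)$; see \cite{Hus}. Together with \eqref{crude}, this yields \eqref{harnack}. The last assertion follows from \eqref{heat} and the singular Gronwall inequality.
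\end{proof}

\begin{lemma}\label{L-double}
Assume $\sigma_1>0$ and fix $M>0$. There are $T\ge1$ and $\delta>0$ such that every solution with $u,v\le M$ on $[t_0,\infty)$ satisfies
\[
s\ge t_0+1,\quad\min u(\cdot,s)\le\delta\quad\Longrightarrow\quad\min u(\cdot,s+T)\ge2\min u(\cdot,s).
\]
\end{lemma}

\begin{proof}
Since $\sigma_1(M+1)>0$, \eqref{harnack} provides $T\ge1$ such that $\phi(\cdot,s+T)\ge3$ for all $(s,V)\in\mathcal S(M+1,T)$.

Suppose that $s\ge t_0+1$ and $\min u(\cdot,s)\le\delta$. Then $u(\cdot,s)\le H\delta$. Let $(0,V,W)$ be the solution of \eqref{sys} with data $(0,v(\cdot,s))$ at time $s$. For small $\delta$, Lipschitz dependence shows that it exists on $[s,s+T]$, and that on this interval
\[
\|u\|_\infty+\|v-V\|_\infty+\|\nabla w-\nabla W\|_\infty\le C\delta,\qquad C=C(M,T).
\]
In particular, $(s,V)\in\mathcal S(M+1,T)$ if $C\delta\le1$. Let $\tilde\phi$ solve
\[
\tilde\phi_t=d_1\Delta\tilde\phi-\chi_1\nabla\cdot(\tilde\phi\nabla w)+(a_0-a_1u-a_2v)\tilde\phi,\qquad\tilde\phi(\cdot,s)=1.
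\]
By Lemma \ref{L-harnack}, $|\tilde\phi-\phi|\le1$ on $[s,s+T]$ if $\delta$ is small. Hence $\tilde\phi(\cdot,s+T)\ge2$. Since $u$ solves the same linear equation, $u\ge\tilde\phi\,\min u(\cdot,s)$ on $[s,s+T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-pers}]
(1) Let $m_j=\min u(\cdot,t_0+1+jT)$. If $m_j\le\delta$, then $m_{j+1}\ge2m_j$ by Lemma \ref{L-double}. Otherwise $m_{j+1}\ge e^{-2LT}\delta$ by \eqref{crude}. By induction,
\[
m_j\ge\min\{2^jm_0,\ e^{-2LT}\delta\}.
\]
Lemma \ref{L-harnack} also gives $m_0\ge(H|\Omega|)^{-1}e^{-L}\int_\Omega u_0$. Using \eqref{crude} between the times $t_0+1+jT$, we obtain \eqref{lower} with $\gamma=(\ln2)/T$.

(2) By Theorem \ref{T-global} and Lemma \ref{L-harnack}, $\int_\Omega u(\cdot,t_0+T_R)\ge c_R\delta$, where $c_R>0$ depends only on $R$. Apply (1) with $M=M_0$, starting at time $t_0+T_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-expl}]
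Let $(s,V)\in\mathcal S(M,T)$.

(1) By \eqref{res},
\begin{equation}\label{nondiv}
V_t=d_2\Delta V-\chi_2\nabla W\cdot\nabla V+V\Big(b_0-\Big(b_2-\frac{l\chi_2}{d_3}\Big)V-\frac{\chi_2\lambda}{d_3}W\Big).
\end{equation}
Since $W\ge0$, comparison with a logistic ODE gives $V\le\bar A_2+\eps$ after a time that depends only on $M$ and $\eps$. From then on,
\[
\frac d{dt}\ln\int_\Omega\phi\ge a_{0,\inf}-a_{2,\sup}(\bar A_2+\eps).
\]
Let $T\to\infty$ and then $\eps\to0$.

(2) Write $\langle f\rangle=|\Omega|^{-1}\int_\Omega f$. Dividing \eqref{lin} by $\phi$ and integrating, we get
\begin{align*}
\frac d{dt}\langle\ln\phi\rangle&=d_1\langle|\nabla\ln\phi|^2\rangle-\chi_1\langle\nabla\ln\phi\cdot\nabla W\rangle+\langle a_0-a_2V\rangle\\
&\ge a_{0,\inf}-a_{2,\sup}\langle V\rangle-\frac{\chi_1^2}{4d_1}\langle|\nabla W|^2\rangle .
\end{align*}
For $\mu\ge0$ we have $\mu/(d_3\mu+\lambda)^2\le1/(4d_3\lambda)$. Expansion in Neumann eigenfunctions therefore gives
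\[
\langle|\nabla W|^2\rangle\le\frac{l^2}{4d_3\lambda}\big(\langle V^2\rangle-\langle V\rangle^2\big).
\]
Let $m$ and $m'$ be the means of $V$ and $V^2$ over $\Omega\times[s,s+T]$. By Jensen's inequality in $x$ and in $t$,
\[
\frac1T\ln\langle\phi(\cdot,s+T)\rangle\ge a_{0,\inf}-a_{2,\sup}m-\Gamma_1(m'-m^2).
\]
On the other hand, integrating \eqref{res} gives
\[
m^2\le m'\le K_2m+\frac{M}{b_{2,\inf}T}.
\]
Hence $m\le K_2+o(1)$ and $m'-m^2\le m(K_2-m)+o(1)$ as $T\to\infty$, uniformly in $(s,V)$. This proves the bound. If $\Gamma_1K_2\le a_{2,\sup}$, the function being maximized is nondecreasing on $[0,K_2]$.
\end{proof}

\section{Coexistence}

We use the following fixed point theorem of Browder \cite{Br}.

\begin{lemma}\label{L-browder}
Let $S_0\subset S_1\subset S$ be nonempty convex subsets of a Banach space $X$, with $S_0$ closed and $S_1,S$ open. Let $f:S\to X$ be a compact continuous map. Suppose that, for some $m\ge1$, $f^m$ is defined on $S_1$, $f^j(S_0)\subset S_1$ for $0\le j\le m$, and $f^m(S_1)\subset S_0$. Then $f$ has a fixed point in $S_0$.
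\end{lemma}

\begin{proof}[Proof of Theorem \ref{T-coex}]
Let $S_0=\{(u,v)\in C(\bar\Omega)^2:\eta\le u,v\le M_0\}$, where $\eta$ is given by Theorem \ref{T-pers}(2) for both species. The solution with data $(1,1)$ at time $-j$ lies in $S_0$ for $t\ge-j+\tau$, with $\tau$ independent of $j$. By the H\"older bounds, a subsequence converges locally uniformly as $j\to\infty$. The limit is a coexistence state.

Now let the coefficients be $T$-periodic, and let $f$ be the period map. Call a set of the form $\{\delta<u,v<R\}\subset C(\bar\Omega)^2$, with $0<\delta<R$, a box. By Theorems \ref{T-global} and \ref{T-pers} and by \eqref{crude}, the solutions starting in a box stay in a larger box. They also lie in $S_0$ after a common time. Choose a box $S_1$ containing all solutions that start in $S_0$, and a box $S$ containing all solutions that start in $S_1$. The map $f$ is compact on $S$ by the H\"older bounds. Lemma \ref{L-browder} gives a $T$-periodic solution. It lies in $S_0$ for large $t$, and hence for all $t$.

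If the coefficients are independent of $t$, we obtain solutions in $S_0$ with periods $1/j$. They are uniformly H\"older continuous. A subsequence converges to a solution in $S_0$ that is independent of $t$.
\end{proof}

\section{Extinction of one of the species}

In this section the coefficients are uniformly H\"older continuous. The solution $V$ along which $\phi$ decays may itself be unstable, so a small population $u$ could push $v$ away from it. We therefore first select a solution that is typical for an ergodic measure, and then choose $v_0$ so that $v$ stays close to it.

\begin{lemma}\label{L-ergodic}
Fix $M>0$. There is a set $\mathcal X$ of tuples $\omega=(\tilde a,\tilde b,V,\psi)$ of functions on $\bar\Omega\times[0,\infty)$, compact for locally uniform convergence and mapped into itself by the unit time shift $\Theta$, and there is an ergodic $\Theta$-invariant probability measure $\mu$ on $\mathcal X$, such that the following hold.
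\begin{itemize}
\item[(i)] $(\tilde a,\tilde b)=(\tilde a_i,\tilde b_i)_{i=0,1,2}$ is a locally uniform limit of time translates of the coefficients.
\item[(ii)] $V$ solves \eqref{res} with these coefficients, $0\le V\le M$, and either $V(\cdot,0)>0$ or $V\equiv0$.
\item[(iii)] $\int_\Omega\psi=1$ and $H^{-1}\le|\Omega|\psi\le H$. If $g(t)=\int_\Omega(\tilde a_0-\tilde a_2V)\psi$, then $\phi=\psi\exp\int_0^tg$ solves \eqref{lin} with these coefficients.
\item[(iv)] For $\mu$-almost every $\omega$, $\lim_{t\to\infty}t^{-1}\ln\int_\Omega\phi(\cdot,t)\le\sigma_1(M)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $T_j\to\infty$ and $(s_j,V_j)\in\mathcal S(M,T_j)$ realizing $\sigma_1(M)$. Let $\phi_j$ be the corresponding solutions of \eqref{lin}, and put $\psi_j=\phi_j/\int_\Omega\phi_j$. On $[s_j+1,s_j+T_j]$, both $V_j$ and $\psi_j$ satisfy \eqref{harnack}. They are therefore bounded solutions of equations of the form \eqref{scalar}, and so they are uniformly H\"older continuous on $[s_j+2,s_j+T_j]$.

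Restrict $(a,b,V_j,\psi_j)$ to this last interval, translate it to start at time $0$, and continue it as a constant in $t$ after the end of the interval. Call the result $\omega_j$. All shifts of all $\omega_j$ lie in one compact set on which $\Theta$ acts continuously. Let $N_j=\lfloor T_j\rfloor-2$. Along a subsequence, the measures $N_j^{-1}\sum_{0\le i<N_j}\delta_{\Theta^i\omega_j}$ converge to an invariant measure $\mu_0$. Let $\mathcal X$ be its support.

Each $\omega\in\mathcal X$ is a subsequential limit of points $\Theta^{i_j}\omega_j$ with $N_j-i_j\to\infty$. Passing to the limit in the equations and in \eqref{harnack} gives (i)--(iii).

The function $G(\omega)=\int_0^1g$ is continuous. By the mass identity in Lemma \ref{L-harnack},
\[
\int G\,d\mu_0=\lim_{j\to\infty}\frac1{N_j}\ln\frac{\int_\Omega\phi_j(\cdot,s_j+2+N_j)}{\int_\Omega\phi_j(\cdot,s_j+2)}=\sigma_1(M).
\]
Some ergodic component $\mu$ of $\mu_0$ therefore satisfies $\int G\,d\mu\le\sigma_1(M)$. Birkhoff's theorem gives (iv).
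\end{proof}

We need the following part of the multiplicative ergodic theorem \cite[Corollary 2.2]{Ru}. Let $\mathcal T(\omega)$ be a bounded measurable family of compact operators on a separable Hilbert space, over an ergodic system $(\mathcal X,\Theta,\mu)$. Put $\mathcal T^j(\omega)=\mathcal T(\Theta^{j-1}\omega)\cdots\mathcal T(\omega)$ and $\Sigma=\inf_jj^{-1}\int\ln\|\mathcal T^j\|\,d\mu$. If $\Sigma>-\infty$, then for almost every $\omega$ we have $j^{-1}\ln\|\mathcal T^j(\omega)\zeta\|\to\Sigma$ for all $\zeta$ outside a proper closed subspace.

Fix $N\in\{1,2\}$. Let $\ell_\gamma$ be the Banach space of sequences $(z_j)_{j\ge0}$ in $C(\bar\Omega;\RR^N)$ with norm $\sup_je^{\gamma j}\|z_j\|_\infty$.

\begin{lemma}\label{L-inverse}
Let $A(\omega)$, $\omega\in\mathcal X$, be a norm continuous family of operators on $L^2(\Omega;\RR^N)$. Suppose that they map into $C(\bar\Omega;\RR^N)$, with $\|A(\omega)z\|_\infty\le C\|z\|_2$. Let $\gamma>0$. Then for $\mu$-almost every $\omega$ there is a bounded linear map $\mathcal K:\ell_{2\gamma}\to\ell_\gamma$ such that $z=\mathcal Kf$ satisfies
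\[
z_{j+1}=A(\Theta^j\omega)z_j+f_j\qquad(j\ge0).
\]
\end{lemma}

\begin{proof}
Write $A_j=A(\Theta^j\omega)$ and $A_{j,m}=A_{j-1}\cdots A_m$ for $j\ge m$. Unmarked norms refer to $L^2$ and its exterior powers.

{\bf Step 1.} The $L^2$--$L^\infty$ bound implies a uniform bound on the Hilbert-Schmidt norm of $A(\omega)$. Hence its $i$th singular value is at most $C/\sqrt i$, and $\|\wedge^iA(\omega)\|\le C^i/\sqrt{i!}$. Let $\Sigma_i$ be the number $\Sigma$ for the family $\wedge^iA$, with $\Sigma_0=0$. Then $\Sigma_i/i\to-\infty$.

For all but countably many $\rho$, the function $i\mapsto\Sigma_i+i\rho$ has a unique maximizer $q\ge0$. Choose such a $\rho\in(\gamma,2\gamma)$. Then $\Sigma_q$ is finite, and there is $\beta>0$ with
\[
\rho+\beta<2\gamma,\qquad\Sigma_{q\pm1}<\Sigma_q\mp\rho-\beta .
\]
Here and below, statements involving $q-1$ are omitted if $q=0$.

{\bf Step 2.} If $\Sigma'>\Sigma_i$ and $\eps>0$, then for almost every $\omega$,
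\begin{equation}\label{tempered}
\|\wedge^iA_{j,m}\|\le C(\omega)e^{\eps j+\Sigma'(j-m)}\qquad(0\le m\le j).
\end{equation}
Indeed, there are an integer $P$ and a bounded measurable function $h\ge\ln\|\wedge^iA_{P,0}\|$ with $\int h\,d\mu\le P\Sigma'$. Split $[m,j)$ into blocks of length $P$ and two short end pieces, and average over the $P$ possible offsets. This gives
\[
\ln\|\wedge^iA_{j,m}\|\le C+P^{-1}\sum_{m\le r<j}h(\Theta^r\omega).
\]
By Birkhoff's theorem, the sum is $(j-m)\int h\,d\mu+o(j)$, uniformly in $m\le j$. This proves \eqref{tempered}.

{\bf Step 3.} Exterior products of $q$ continuous functions span a dense subspace of $\wedge^qL^2$. So for almost every $\omega$, the multiplicative ergodic theorem gives a $q$-dimensional space $E_0\subset C(\bar\Omega;\RR^N)$ such that the volume expansion factor $J_j$ of $A_{j,0}|_{E_0}$ satisfies $j^{-1}\ln J_j\to\Sigma_q$. In particular,
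\[
J_j/J_m\ge C^{-1}e^{-\eps j+\Sigma_q(j-m)}\qquad(0\le m\le j).
\]
Let $E_j=A_{j,0}E_0$, and let $Q_j$ be the orthogonal projection onto $E_j^\perp$. The map $A_{j,m}:E_m\to E_j$ is invertible, with volume factor $J_j/J_m$. Comparing volumes, we find
\[
\|Q_jA_{j,m}\|\le\frac{J_m}{J_j}\|\wedge^{q+1}A_{j,m}\|,\qquad
\|(A_{j,m}|_{E_m})^{-1}\|\le\frac{J_m}{J_j}\|\wedge^{q-1}A_{j,m}\| .
\]
With $\eps=\beta/4$, Steps 1 and 2 now yield
\begin{equation}\label{dich}
\|Q_jA_{j,m}\|\le Ce^{\beta j/2-(\rho+\beta)(j-m)},\qquad
\|(A_{j,m}|_{E_m})^{-1}\|\le Ce^{\beta j/2+(\rho-\beta)(j-m)} .
\end{equation}

{\bf Step 4.} Let $f$ have norm at most one in $\ell_{2\gamma}$. Define
\[
\zeta_j=\sum_{m=0}^{j-1}Q_jA_{j,m+1}f_m,\qquad
g_j=(I-Q_{j+1})(A_j\zeta_j+f_j),\qquad
e_m=-\sum_{j\ge m}(A_{j+1,m}|_{E_m})^{-1}g_j .
\]
By \eqref{dich} and $\rho+\beta<2\gamma$, we have $\|\zeta_j\|+\|g_j\|\le Ce^{-(\rho+\beta/2)j}$. Consequently
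\[
\|e_m\|\le Ce^{-(\rho-\beta)m}\sum_{j\ge m}e^{-\beta j}\le Ce^{-\rho m}.
\]
Since $Q_{j+1}A_jQ_j=Q_{j+1}A_j$, we have $\zeta_{j+1}=Q_{j+1}(A_j\zeta_j+f_j)$. Also $e_{j+1}=A_je_j+g_j$. Thus $z_j=\zeta_j+e_j$ solves the recursion, depends linearly on $f$, and satisfies $\|z_j\|\le Ce^{-\gamma j}$.

Finally, $z_0=e_0$ lies in the finite dimensional space $E_0$, and $\|z_{j+1}\|_\infty\le C\|z_j\|+\|f_j\|_\infty$. Hence $z$ is bounded in $\ell_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-ext}]
Choose $M$ and $\gamma>0$ with $\sigma_1(M)<-2\gamma$, and apply Lemma \ref{L-ergodic}. For $\omega\in\mathcal X$, consider \eqref{sys} with the coefficients $(\tilde a,\tilde b)$. Its linearization at $(0,V)$ consists of \eqref{lin} and
\[
\xi_t=d_2\Delta\xi-\chi_2\nabla\cdot\big(\xi\nabla W+V\nabla\cR(k\phi+l\xi)\big)+(\tilde b_0-2\tilde b_2V)\xi-\tilde b_1V\phi .
\]
The time one map of this linear system has the triangular form
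\[
\mathbb A(\omega)(\phi,\xi)=\big(\Phi(\omega)\phi,\ A(\omega)\xi+B(\omega)\phi\big).
\]
The fluxes and the zero order terms are bounded linear operators on $L^r$ for $2\le r\le\infty$, and they depend continuously on $\omega$. By \eqref{heat} and the singular Gronwall inequality, $\mathbb A(\omega)$ is norm continuous on $L^2$. For the same reason, the evolution over a fixed positive time is uniformly bounded from $L^r$ to $L^q$ when $0\le1/r-1/q<1/n$. Finitely many such steps lead from $L^2$ to $C(\bar\Omega)$. So Lemma \ref{L-inverse} applies to both $A$ and $\mathbb A$.

Fix $\omega$ for which Lemma \ref{L-ergodic}(iv) holds and both maps $\mathcal K_A$ and $\mathcal K_{\mathbb A}$ exist. By (iii) and (iv), the sequence $\phi_j=\phi(\cdot,j)$ belongs to $\ell_{2\gamma}$. Moreover $V(\cdot,0)>0$, since for $V\equiv0$ the mass of $\phi$ would increase. Put
\[
(\xi_j)=\mathcal K_A\big((B(\Theta^j\omega)\phi_j)_j\big),\qquad z^0=(\phi_j,\xi_j)_j .
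\]
Then $z^0\in\ell_\gamma$ and $z^0_{j+1}=\mathbb A(\Theta^j\omega)z^0_j$.

In the variable $z=(u,v-V)$, the nonlinear system differs from its linearization by a flux and a reaction term which are both bounded quadratic maps in the supremum norm. By \eqref{heat} and the singular Gronwall inequality, its solution map from time $j$ to time $j+1$ is defined, in the mild sense, on a ball about $0$ that does not depend on $j$. It equals $\mathbb A(\Theta^j\omega)z+\mathcal N_j(z)$, where $\mathcal N_j(0)=0$ and
\[
\|\mathcal N_j(z)-\mathcal N_j(z')\|_\infty\le C(\|z\|_\infty+\|z'\|_\infty)\|z-z'\|_\infty
\]
uniformly in $j$. Thus $z\mapsto(\mathcal N_j(z_j))_j$ maps a ball of $\ell_\gamma$ into $\ell_{2\gamma}$ and satisfies the same estimate in these norms. For small $\eps>0$, the map
\[
z\mapsto\eps z^0+\mathcal K_{\mathbb A}\big((\mathcal N_j(z_j))_j\big)
\]
is therefore a contraction of the ball of radius $2\eps\|z^0\|_{\ell_\gamma}$ in $\ell_\gamma$. Its fixed point is an orbit of the nonlinear system, and it equals $\eps z^0+O(\eps^2)$. The initial data of this orbit are
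\[
u_0=\eps\phi(\cdot,0)+O(\eps^2)>0,\qquad v_0=V(\cdot,0)+O(\eps)>0 .
\]
We have obtained a positive classical solution, for the coefficients $(\tilde a,\tilde b)$, with $\|u\|_\infty+\|v-V\|_\infty\le Ce^{-\gamma t}$ for all $t\ge0$.

Given $T$, use Lemma \ref{L-ergodic}(i) and Lipschitz dependence to find $t_0$ such that the translated solution of \eqref{sys} with the same data differs from this one by at most $e^{-\gamma T}$ on $[0,T]$. This proves the estimate in the theorem. For periodic or time independent coefficients, $(\tilde a,\tilde b)$ is itself a translate of $(a,b)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
(1) Replacing $a_0$ by $a_0-\eps$ does not change \eqref{res} or (H0), and it replaces $\sigma_1$ by $\sigma_1-\eps$. Apply Theorems \ref{T-pers} and \ref{T-ext}.

(2) Taking $V=V^*$ in \eqref{sigma} gives $\sigma_1\le\Lambda^*$. Conversely, fix $M$ and take $V,\phi$ as in Lemma \ref{L-ergodic}(iv). If $V\equiv0$, the growth rate of $\phi$ is at least $a_{0,\inf}$. Otherwise $V\to V^*$, so $\nabla W$ and $\Delta W$ converge uniformly as well. Let $\phi^*>0$ be the principal eigenfunction. For each $\eps>0$, the function $e^{(\Lambda^*-\eps)t}\phi^*$ is a subsolution of \eqref{lin} for large $t$. So the growth rate is at least $\Lambda^*$. In both cases, $\sigma_1(M)\ge\min\{a_{0,\inf},\Lambda^*\}$.

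(3) Spatially constant solutions obey the Lotka-Volterra ODE, for which \eqref{weak} is necessary for persistence. Conversely, assume \eqref{weak}. By symmetry, it suffices to prove $\sigma_1>0$. If $\Gamma_1K_2\le a_2$, this is Theorem \ref{T-expl}(2).

If $b_2>2\kappa$, where $\kappa=l\chi_2/d_3$, then $K_2$ attracts every bounded solution $V\not\equiv0$ (cf.\ \cite{TW07}). Indeed, let $\overline L=\limsup\max V$ and $\underline L=\liminf\min V$. We have $l\min V\le\lambda W\le l\max V$. Comparison in \eqref{nondiv} gives first $\overline L\le\bar A_2<b_0/\kappa$ (read as $\infty$ if $\kappa=0$), and then
\[
(b_2-\kappa)\overline L\le b_0-\kappa\underline L,\qquad(b_2-\kappa)\underline L\ge b_0-\kappa\overline L .
\]
Hence $\overline L=\underline L=K_2$. Now apply (2), with $\Lambda^*=a_0-a_2K_2>0$.
\end{proof}

\section{Effects of chemotaxis on persistence}

For Theorem \ref{T-ex}(1), we construct a rotating wave $V$ that overshoots the carrying capacity $K_2$, and a drift that makes $u$ linger in the overshoot. The following lemma supplies the profile.

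\begin{lemma}\label{L-profile}
Let $\kappa\in(0,1)$, $c=1-\kappa$ and $\mathcal Py=y+c(y'''-y''-y')$. There are smooth functions $y,\psi$ on $\RR$ with a common period $P$, and constants $q,\delta>0$, such that
\begin{equation}\label{profile}
\mathcal Py<0,\qquad(qy'-c)\psi'+qy=\delta\qquad\text{on }\RR.
\end{equation}
\end{lemma}

\begin{proof}
The characteristic polynomial of $\mathcal P$ is $p(\mu)=c(1-\mu)^2(1+\mu)+\kappa$. It is positive on $[-1,\infty)$ and has positive derivative on $(-\infty,-1]$. So it has exactly one real root $-\rho<-1$, which is simple. The sum of its roots is $1$, so the other two are nonreal and have positive real part.

Hence $\mathcal P$ has an exponentially decaying fundamental solution $E\in C^1(\RR)$, with $\int E=1/p(0)=1$. For $s\ge0$ we have $E(s)=e^{-\rho s}/p'(-\rho)>0$. For $s<0$, $E$ is a nonzero damped oscillation.

Let $g(s)=-\int_{-\infty}^sE$. Then $g'=-E$ has a positive maximum, which is attained only on a compact subset of $(-\infty,0)$. On this half line $\mathcal Pg=0$. At each maximum point of $g'$ we have $g'>0$, $g''=0$ and $g'''\le0$, and therefore
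\[
g=c(g'+g''-g''')>0 .
\]

Let $f_P$ be the $P$-periodic function equal to $1-s/P$ on $(0,P)$, and put $y_P=-E*f_P$. Then
\[
\mathcal Py_P=-f_P\le0,\qquad y_P'(s)=\frac1P-\sum_{i\in\mathbb Z}E(s-iP).
\]
As $P\to\infty$, we have $\sup_{|s|\le P/2}|y_P'-g'|\to0$. Also $y_P\to g$ locally uniformly, since $f_P$ converges boundedly almost everywhere to the indicator function of $(0,\infty)$. So for large $P$, $y_P$ is positive at every maximum point of $y_P'$. This property is stable under small $P$-periodic $C^1$ perturbations. We mollify $y_P$ and subtract a small positive constant. This gives a smooth $P$-periodic $y$ with $\mathcal Py<0$, which is positive at every maximum point of $y'$.

Let $q$ increase to $c/\max y'$. The integral of $1/(c-qy')$ over any neighborhood of a maximum point of $y'$ tends to infinity. Away from these points, the integrand stays bounded. Hence $\int_0^Py/(c-qy')>0$ for some $q\in(0,c/\max y')$. Choose $\delta>0$ with $\int_0^P(qy-\delta)/(c-qy')=0$, and let $\psi$ be a primitive of this integrand.
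\end{proof}

\begin{proof}[Proof of Theorem \ref{T-ex}]
In all three examples $d_3=\lambda=l=1$ and $n\le2$. In particular, (H0) holds.

(1) Take $c,y,\psi,q,\delta,P$ from Lemma \ref{L-profile}. Let $R=P/(2\pi)$, and let $\Omega=\{R<r<R+h\}$ in polar coordinates $(r,\vartheta)$. Put $s=R\vartheta-ct$ and
\[
Z=1+\eps y(s),\qquad V=Z-Z'',\qquad W=(1-\Delta)^{-1}V,
\]
where primes denote derivatives in $s$. A direct expansion gives
\[
-cV'+\kappa(VZ')'-V(1-V)=\eps\mathcal Py+O(\eps^2).
\]
Fix $\eps>0$ so small that this expression is negative and $V>0$. From now on, constants may depend on $\eps$.

Functions of $s$ satisfy the Neumann condition, and
\[
(1-\Delta)(W-Z)=(R^2/r^2-1)Z''=O(h).
\]
Apply the maximum principle to this equation and to its $\vartheta$-derivative. We get $W-Z=O(h)$ and $\p_\vartheta(W-Z)=O(h)$. Since $\Delta W=W-V$, every fixed smooth $P$-periodic function $f(s)$ satisfies
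\begin{equation}\label{thin}
\nabla\cdot(f\nabla W)=(fZ')'+O(h),\qquad\Delta f=O(1).
\end{equation}

Set $\chi_2=\kappa$, $b_0=1$ and
\[
b_2=V^{-2}\big(V-V_t+d_2\Delta V-\kappa\nabla\cdot(V\nabla W)\big).
\]
Then $b_2$ is smooth and periodic in $t$, and $V$ solves \eqref{res}. By \eqref{thin}, $b_{2,\inf}>1$ if $h$ and $d_2$ are small.

Next set $\chi_1=a_2=q/\eps$, $a_0=a_2+\delta/4$, and $\bar\phi=e^{\psi(s)-\delta t/4}$. By \eqref{thin}, $Z''=Z-V$ and \eqref{profile},
\begin{align*}
\bar\phi^{-1}\big[\bar\phi_t-d_1\Delta\bar\phi+\chi_1\nabla\cdot(\bar\phi\nabla W)-(a_0-a_2V)\bar\phi\big]
&=(qy'-c)\psi'+qy-\frac\delta2+O(h+d_1)\\
&=\frac\delta2+O(h+d_1).
\end{align*}
For small $h$ and $d_1$, $\bar\phi$ is a supersolution of \eqref{lin}. Hence $\sigma_1\le-\delta/4$, and $u$ does not persist by Theorem \ref{T-ext}.

Finally, take $k=b_1=1$ and let $a_1$ be a large constant. Since $a_2=\chi_1$, $b_{2,\inf}>1>\kappa$ and $a_0>a_2>a_2K_2$, the conditions (H1), (H2) and \eqref{weak} all hold.

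(2) Let $\Omega=(0,\pi)$ and $d_2=b_0=b_1=b_2=a_2=1$. The linearization of \eqref{res} at $V=1$ multiplies $\cos jx$ by
\[
-1-j^2+\frac{\chi_2j^2}{1+j^2}.
\]
At $\chi_2=4$ this vanishes only for $j=1$, and its derivative in $\chi_2$ is then $1/2\ne0$. By the theorem on bifurcation from a simple eigenvalue \cite{CR}, \eqref{res} has positive nonconstant steady states $(V^*,W^*)$ for values of $\chi_2$ arbitrarily close to $4$. Choose one of them, and $\delta>0$, so that $(1+\delta)\chi_2^2/16\le1+\eps$. Put $d_1=1+\delta$ and $\chi_1=(1+\delta)\chi_2$. Then $\Gamma_1K_2\le(1+\eps)a_2$.

Let $\varrho=e^{\chi_2W^*}$. Substituting $\phi=\varrho f$ shows that the principal eigenvalue of \eqref{lin} at $V^*$ is $a_0-1+\Lambda(\delta)$, where
\[
\Lambda(\delta)=\max_{f\in H^1\setminus\{0\}}\frac{\int_0^\pi\varrho\big(-(1+\delta)f'^2+(1-V^*)f^2\big)}{\int_0^\pi\varrho f^2}.
\]
We have $\Lambda(0)=0$, because $V^*/\varrho$ is a positive eigenfunction for $\delta=0$. If $\Lambda(\delta)\ge0$, its maximizer would be constant and would also be a maximizer for $\delta=0$. The Euler-Lagrange equation would then give $V^*\equiv1$. Hence $\Lambda(\delta)<0$.

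Choose $1<a_0<1-\Lambda(\delta)$, then $a_1>a_0$, and then $k>0$ so small that $\Gamma_2K_1\le1$. Then \eqref{weak} holds and $\sigma_1<0$. Theorem \ref{T-ext} applies.

(3) Let $\Omega=(0,\pi)$, $\chi_2=0$, $d_1=2$, $d_2=1/4$, $k=a_1=a_2=b_2=1$ and $b_1=1/20$. Put
\[
V^*=3+2\cos x,\qquad g=\tfrac12\cos x-\tfrac14,\qquad a_0=V^*+g,\qquad b_0=V^*+\frac{\cos x}{2V^*}.
\]
Then $1/4\le a_0\le21/4$ and $b_0\ge1/2$. Since $\Gamma_2=0$, Theorem \ref{T-expl}(2) gives $\sigma_2\ge1/2-21/80>0$ for every $\chi_1$.

The equation for $V$ is a diffusive logistic equation. Its positive steady state $V^*$ attracts all nonzero solutions \cite{CC}, and $W^*=3+\cos x$. So Corollary \ref{Cor}(2) applies. If $\chi_1=0$, the function $f=e^{(\cos x)/4}$ satisfies
\[
2f''+gf=\big(\tfrac18\sin^2x-\tfrac14\big)f\le-\tfrac18f .
\]
Hence $\sigma_1\le\Lambda^*\le-1/8$, and $u$ does not persist. For general $\chi_1$, the Rayleigh quotient with weight $e^{\chi_1W^*/2}$ and a constant test function gives
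\[
\Lambda^*\ge\frac{\int_0^\pi g\,e^{\chi_1W^*/2}}{\int_0^\pi e^{\chi_1W^*/2}}\longrightarrow g(0)=\frac14\qquad\text{as }\chi_1\to\infty .
\]
Thus $\sigma_1>0$ for large $\chi_1$, and persistence occurs by Theorem \ref{T-pers}.
\end{proof}

\end{document}
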